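# The classification of sound doctrines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sound classes of limits are those for which local presentability and the equivalence between Lawvere theories and monads take their classical form. We classify them for ordinary categories, for $(n,1)$-categories with $1\le n\le\infty$, and for categories enriched in groupoids, categories or simplicial sets. Apart from four doctrines of finite products, a sound doctrine is determined by a regular cardinal and a nullity class, and every compatible pair occurs. Ordinary categories have exactly seven finitary sound doctrines, while $\infty$-categories have continuum many. We deduce exactly which classes of limits give a monad–theory equivalence of the classical kind.

## 1. Introduction

Lawvere theories use finite products, and Gabriel–Ulmer theories use $\kappa$-small limits. Which other classes of limits support the same theory?

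Lucyshyn-Wright and Parker [LP] show that for an *eleutheric* subcategory of arities $\mathcal J$, the $\mathcal J$-theories are equivalent to the *$\mathcal J$-ary* monads, those whose underlying functor is left Kan extended from $\mathcal J$. A class of limits supplies such arities when it satisfies Axiom A of Lack and Rosický [LR], a form of the *soundness* of Adámek, Borceux, Lack and Rosický [ABLR]. The same condition underlies generalized accessibility and Gabriel–Ulmer duality [ABLR, LT, T], and generalized accessibility for $\infty$-categories [R1, MW]. We determine the classes that satisfy it.

### 1.1 Definitions

The *base* $\mathcal V$ is one of the following.

* A **homotopical base** $\mathcal S_n$, $0\le n\le\infty$: the $\infty$-category of $n$-truncated spaces. A $\mathcal V$-category is then an $\infty$-category with $n$-truncated mapping spaces. The case $\mathcal S_0=\mathbf{Set}$ is ordinary category theory.
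* A **strict base** $\mathbf{Gpd}$, $\mathbf{Cat}$ or $\mathbf{sSet}$, with its cartesian structure and enrichment in the usual strict sense.

A *weight* is an object of $\mathcal P(C)=[C^{op},\mathcal V]$ for a small $\mathcal V$-category $C$. For a class $\Phi$ of weights, let $\Phi(C)\subseteq\mathcal P(C)$ be the closure of the representables under $\Phi$-colimits, and let $\Phi[C]$ consist of the retracts of objects of $\Phi(C)$. We call $\Phi$ a **doctrine** if every $\Phi(C)$ is essentially small. Any set of weights, or of diagram shapes, is a doctrine. Doctrines $\Phi,\Psi$ are **equivalent** if $\Phi[C]=\Psi[C]$ for all $C$.

A weight $X$ is **$\Phi$-flat** if $X$-colimits commute with $\Phi$-limits in $\mathcal V$. The doctrine $\Phi$ is **sound** if, for every small $\Phi$-cocomplete $C$, every presheaf on $C$ that sends $\Phi$-colimits to limits is $\Phi$-flat.

This is Axiom A, also called weak soundness. The original condition of [ABLR] implies it, and the two agree for saturated doctrines [DV]. So our results classify the doctrines of [ABLR] as well.

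For a weight $W$, let $|W|\in\mathcal V$ be its colimit. An object $B$ is **$K$-null** if the diagonal $B\to\operatorname{Map}(K,B)$ is invertible. Given a class $\mathcal N$, we call $K$ **$\mathcal N$-acyclic** if every $B\in\mathcal N$ is $K$-null.

Let $\kappa$ be an infinite regular cardinal. A **$\kappa$-nullity class** in $\mathcal S_n$ is the class of $n$-truncated spaces that are $K$-null for all $K$ in some set of $\kappa$-small simplicial sets. In $\mathbf{Set}$ there are three:
$$\{\text{all sets}\},\qquad\{\emptyset,1\},\qquad\{1\}.$$
For a strict base, a $\kappa$-nullity class means one of these three classes of discrete objects.

Define two families of classes of weights.

* Let $F$ be $\{1\}$, $\{0,1\}$, $\{1,2,\dots\}$ or $\{0,1,2,\dots\}$. The class $\Pi_F$ consists of the coproducts of $k$ retracts of representables, with $k\in F$.
* Let $\mathcal N$ be a $\kappa$-nullity class. The class $\Psi(\kappa,\mathcal N)$ consists of the $\kappa$-presentable weights $W$ for which $|W|$ is $\mathcal N$-acyclic.

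### 1.2 Results

**Theorem A.** *Over each of the bases above, a doctrine is sound if and only if it is equivalent to some $\Pi_F$ or some $\Psi(\kappa,\mathcal N)$. No two doctrines in this list are equivalent.*

Call a doctrine *finitary* if its weights are finitely presentable.

**Corollary B.** *The following hold up to equivalence.*

1. *Over $\mathbf{Set}$, $\mathbf{Gpd}$, $\mathbf{Cat}$ and $\mathbf{sSet}$, the sound doctrines are: no limits; the terminal object; nonempty finite products; finite products; and, for each $\kappa$, the connected $\kappa$-small limits, the nonempty $\kappa$-small limits, and all $\kappa$-small limits. Exactly seven are finitary.*
2. *Over every base above, the only sound doctrines that include the terminal object are the terminal object alone, finite products, and $\kappa$-small limits.*
3. *Over $\mathcal S_n$ with $1\le n\le\infty$, there are exactly $2^{\aleph_0}$ finitary sound doctrines.*

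The next result shows that the list is also complete for monad–theory equivalences. By [LP], the monads corresponding to $\mathcal J$-theories are the *$\mathcal J$-nervous* ones.

**Corollary C.** *Let $\mathcal V$ be $\mathbf{Set}$ or a strict base, and let $\Phi$ be a doctrine. If $\Phi$ contains an initial presheaf, assume that it contains the one on the empty category. The following are equivalent.*

1. *$\Phi$ is equivalent to a doctrine in Corollary B(1).*
2. *For every small $C$, the subcategory of arities $\Phi(C)\subseteq\mathcal P(C)$ is eleutheric.*
3. *For every small $C$, every $\Phi(C)$-nervous monad on $\mathcal P(C)$ is $\Phi(C)$-ary.*

### 1.3 Previous work and what is new

Over $\mathbf{Set}$, the doctrines in Corollary B(1) are the standard examples; see [ABLR], [LT, Example 4.8] and [T, §2]. Enriched soundness is due to Kelly [K] for $\kappa$-small limits and to Kelly and Lack [KL] for finite products. Some particular classes were known to be unsound, notably infinite products [AKV, ABLR].

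Bjerrum, Johnstone, Leinster and Sawin [BJLS] consider the seven classes of colimits in $\mathbf{Set}$ that correspond to our seven finitary doctrines. They refute the conjecture that these are the only commutation-closed classes containing the filtered colimits. They also show that classifying all such classes is at least as hard as classifying the finite simple groups. Corollary B shows that the conjecture becomes true under soundness.

For $\infty$-categories, Rezk [R1; R2, §11] studied several doctrines and identified the colimits that commute with pullbacks; see also [SW]. The first step of Proposition 6.2 is a version of that result. Over $\mathbf{Set}$, the first two steps of Proposition 3.1 are close to a lemma of Foltz [BJLS, Lemma 2.2].

The new results are:

* the completeness of the list, which to my knowledge was not known for any of these bases, including $\mathbf{Set}$;
* the soundness of $\Psi(\kappa,\mathcal N)$ for an arbitrary nullity class, which turns every nullification of spaces in the sense of Bousfield and Dror Farjoun [B, D] into a sound doctrine.

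We make no claim about other bases, such as abelian groups, posets or metric spaces.

The proof tests a doctrine on the walking span. Section 3 shows that one outcome of the test forces a doctrine of finite products. Section 4 shows that the other forces pullbacks, and Section 5 then extracts $\kappa$ and $\mathcal N$. Section 6 proves that the listed doctrines are sound.

## 2. Preliminaries

We write $y$ for the Yoneda embedding, $\operatorname{Map}$ for the $\mathcal V$-valued hom, $X*D$ for weighted colimits and $\{W,D\}$ for weighted limits. For a small $\mathcal V$-category $J$, put $\operatorname{colim}_JD=1*D$. If $\underline B$ is a constant presheaf, then $\operatorname{Map}(W,\underline B)=\operatorname{Map}(|W|,B)$.

Sets are regarded as discrete objects, and ordinary categories as $\mathcal V$-categories. A *point* of $Y$ is a map $1\to Y$. Over a homotopical base all constructions are $\infty$-categorical, as in [HTT], and equality means canonical equivalence.

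A strict base is a reflective subcategory of $\mathbf{sSet}$ closed under coproducts and filtered colimits, and the reflection preserves finite products. Let $\mathbb I$ be the reflection of $\Delta^1$, and let $\partial\mathbb I$ consist of its two vertices.

We use the following standard facts.

**(F1)** Every nonempty object of $\mathcal V$ has a point. Every point of a weighted colimit $X*D$ in $\mathcal V$ comes from a point of some $X(c)\times D(c)$.

**(F2)** Every presheaf is a coproduct of connected ones. A map from a connected presheaf to a coproduct factors through one summand. A coproduct of maps is invertible only if each summand is.

**(F3)** The *generators* of $\mathcal P(C)$ are the $y(c)$ in the homotopical case and the $\mathbb I^m\times y(c)$ in the strict case. They are finitely presentable, detect invertible maps, and generate $\mathcal P(C)$ under conical colimits. Their closure under $\kappa$-small conical colimits and retracts consists of the $\kappa$-presentable presheaves.

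**(F4)** Over a strict base, the set-of-vertices functor preserves limits and colimits. A map $K\to\mathbb I$ either factors through $\partial\mathbb I$ or has a section, given by an edge over $0\to1$.

A functor $\mathcal P(C)\to\mathcal V$ is *$\Phi$-accessible* if it preserves $\Phi$-flat colimits. Such functors are closed under colimits, retracts and precomposition with cocontinuous functors. By (F2), they are also closed under summands.

A presheaf $W$ is *$\Phi$-presentable* if $\operatorname{Map}(W,-)$ is $\Phi$-accessible. This holds for representables and for weights in $\Phi$. The formula
$$\operatorname{Map}(W*D,-)=\{W,\operatorname{Map}(D,-)\}$$
shows that $\Phi$-presentable presheaves are closed under colimits with $\Phi$-presentable weight. Hence every object of $\Phi[C]$ is $\Phi$-presentable, and equivalent doctrines have the same flat weights.

For $X\in\mathcal P(C)$, let $NX$ be the weight $\operatorname{Map}(-,X)$ on $\Phi(C)$. By the Yoneda lemma, $X$ is the $NX$-weighted colimit of the inclusion $\Phi(C)\to\mathcal P(C)$. The next lemma and parts (a) and (b) of Lemma 2.2 are standard in the enriched setting [KS, T].

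**Lemma 2.1.** *A doctrine $\Phi$ is sound if and only if every $NX$ is $\Phi$-flat. Soundness is invariant under equivalence.*

*Proof.* The presheaf $NX$ sends $\Phi$-colimits to limits, which gives one direction.

Conversely, let $C$ be $\Phi$-cocomplete and let $X$ send $\Phi$-colimits to limits. Then $y:C\to\Phi(C)$ has a left adjoint $L$. The comparison $X\circ L\to NX$ is invertible on representables, and both sides send $\Phi$-colimits to limits, so it is invertible. Thus $NX$ is the left Kan extension of $X$ along $y$, and $X*D=NX*(D\circ L)$. So $X$ is flat if $NX$ is.

Finally, restriction along $\Phi(C)\subseteq\Phi[C]$ is an equivalence on both covariant and contravariant $\mathcal V$-valued functors. The criterion therefore depends only on $\Phi[-]$. ∎

**Lemma 2.2.** *Let $\Phi$ be sound.*

* *(a) If $G:\mathcal P(C)\to\mathcal V$ is $\Phi$-accessible, then $G(X)=NX*G|_{\Phi(C)}$. In particular, $G(1)=\operatorname{colim}_{E\in\Phi(C)}G(E)$.*
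* *(b) $\Phi[C]$ consists exactly of the $\Phi$-presentable presheaves.*
* *(c) If $W\in\Phi[C]$, then $|W|\in\Phi[1]$, and every component of $W$ lies in $\Phi[C]$.*
* *(d) If $2\in\Phi[1]$, then every $\Phi[C]$ is closed under binary coproducts. If $\emptyset\in\Phi[1]$, then every $\Phi[C]$ contains the initial presheaf.*

*Proof.* Part (a) follows from Lemma 2.1.

For (b), let $W$ be $\Phi$-presentable. By (a) and (F1), the identity in $\operatorname{Map}(W,W)$ factors through an object of $\Phi(C)$.

For (c), the functor $|-|$ is cocontinuous and sends representables to $1$, so $|W|\in\Phi[1]$. Now write $W=W_1\sqcup W_2$ with $W_1$ connected. The $\Phi$-accessible functor $Y\mapsto\operatorname{Map}(W,Y\sqcup\underline{|Y|})$ has the summand
$$\operatorname{Map}(W_1,Y)\times\operatorname{Map}(|W_2|,|Y|).$$
Fix a point $w$ of $|W_1|$. Sending $f$ to the pair consisting of $f$ and the constant map at $|f|(w)$ exhibits $\operatorname{Map}(W_1,Y)$ as a natural retract of this summand. Apply (b).

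For (d), the product $G_1\times G_2$ is a summand of $(G_1\sqcup G_2)^2$. So if $2\in\Phi[1]$, the $\Phi$-accessible functors are closed under binary products. If $\emptyset\in\Phi[1]$, then $X*1=1$ for all flat $X$, so the constant functor $1$ is $\Phi$-accessible. Apply (b) again. ∎

## 3. The split case

Throughout Sections 3–5, $\Phi$ is sound.

Let $\Lambda$ be the category $b\leftarrow a\to c$. A presheaf on $\Lambda$ is a cospan $E_b\to E_a\leftarrow E_c$. The terminal presheaf is the pushout of $y(b)\leftarrow y(a)\to y(c)$, and $\operatorname{Map}(1,E)$ is the pullback of $E$.

Call $E$ **split** if it admits a map to $y(b)\sqcup y(c)$. Equivalently, no component of $E_a$ meets the images of both $E_b$ and $E_c$.

**Proposition 3.1.** *If every object of $\Phi(\Lambda)$ is split, then $\Phi$ is equivalent to some $\Pi_F$.*

*Proof.* Fix a connected $W\in\Phi[C]$. Let $\mathcal Z$ be the class of presheaves of which $W$ is *not* a retract.

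**Step 1: $\mathcal Z$ is closed under conical colimits.** It is closed under coproducts by (F2), so it suffices to treat pushouts.

Let $Z_b\leftarrow Z_a\to Z_c$ be a span with $Z_b,Z_c\in\mathcal Z$. Extend it to a cocontinuous functor $H:\mathcal P(\Lambda)\to\mathcal P(C)$, so that its pushout is $H(1)$. By Lemma 2.2(a),
$$\operatorname{Map}(W,H(1))=\operatorname{colim}_{E\in\Phi(\Lambda)}\operatorname{Map}(W,H(E)).$$
Thus every map $W\to H(1)$ factors through some $H(E)\to H(1)$. Since $E$ is split, it factors through $Z_b\sqcup Z_c$, and hence through $Z_b$ or $Z_c$. So it has no retraction.

**Step 2: $W$ is a retract of a representable.** Since $W\notin\mathcal Z$, Step 1 and (F3) show that $W$ is a retract of a generator. This settles the homotopical case.

In the strict case, we first show that $\mathbb I\notin\Phi[1]$. Otherwise $\mathbb I^2\in\Phi[1]$. This object is connected and has four vertices, yet it is a pushout of two triangles with three vertices each. That contradicts Step 1 applied to $\mathbb I^2$.

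Now let $s:W\to\mathbb I^m\times y(c)$ be a split monomorphism. Each of its first $m$ coordinates corresponds to a map $|W|\to\mathbb I$. Such a map has no section, because $|W|\in\Phi[1]$. By (F4) and connectedness it is constant. So $s$ factors through a copy of $y(c)$.

By Lemma 2.2(c), every object of $\Phi[C]$ is now a coproduct of retracts of representables. In particular, $\Phi[1]$ consists of sets.

**Step 3: these sets are finite.** Otherwise $\mathbb N\in\Phi[1]$, by closure under retracts. Consider the span of sets
$$\{\text{even numbers}\}\longleftarrow\{\{k,k+1\}:k\in\mathbb N\}\longrightarrow\{\text{odd numbers}\}$$
that sends each edge to its endpoints. Let $H:\mathcal P(\Lambda)\to\mathcal V$ be its cocontinuous extension. The half-line is contractible, so $H(1)=1$. By Lemma 2.2(a),
$$\operatorname{colim}_{E\in\Phi(\Lambda)}H(E)^{\mathbb N}=1.\tag{1}$$

A map $\varphi:E\to y(b)\sqcup y(c)$ induces $H\varphi:H(E)\to\mathbb N$. For any two such maps, the values of $H\varphi$ and $H\varphi'$ differ by at most $1$ at every point. Indeed, by (F1) each point of $H(E)$ comes from $H(y(t))$ along some map $y(t)\to E$. For $t=b$ or $c$ there is only one map $y(t)\to y(b)\sqcup y(c)$. For $t=a$ there are two, and they give the two endpoints of an edge.

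Call a point $(z_k)$ of $H(E)^{\mathbb N}$ *bounded* if the sequence $H\varphi(z_k)$ is bounded. This is independent of $\varphi$. It is therefore preserved and reflected by every map $E\to E'$ in $\Phi(\Lambda)$. So boundedness defines a map from the colimit in (1) to the set $2$. Both values occur when $E=y(a)$, contradicting (1).

Let $F$ be the set of cardinalities in $\Phi[1]$. It contains $1$. If it contains a number at least $2$, then it contains $2$, and hence all positive integers by Lemma 2.2(d). So $F$ is one of the four listed sets. Parts (c) and (d) of Lemma 2.2 now show that $\Phi[C]$ consists exactly of the weights on $C$ in $\Pi_F$. ∎

## 4. The nonsplit case forces pullbacks

**Proposition 4.1.** *If some $E^0\in\Phi(\Lambda)$ is not split, then $\Phi$-flat colimits commute with pullbacks.*

*Proof.* It suffices to find $E\in\Phi(\Lambda)$ with a map $1\to E$, because $1$ is then a retract of $E$. Over a homotopical base, $E^0$ itself has nonempty pullback, and we are done.

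Over a strict base, suppose that there is no such $E$. Then for every $E\in\Phi(\Lambda)$, the vertices of $E_b$ and of $E_c$ have disjoint images in $E_a$. We use a winding number to reach a contradiction.

Choose a zigzag $\ell$ of edges in $E^0_a$ from the image of $E^0_b$ to the image of $E^0_c$. Define a cocontinuous endofunctor of $\mathcal P(\Lambda)$ by doubling the middle object:
$$Y(E)=\bigl(E_b\longrightarrow E_a\sqcup_{E_b\sqcup E_c}E_a\longleftarrow E_c\bigr).$$
There are two natural maps $i_0,i_1:E\to Y(E)$, and $Y(1)=1$. Since $E^0$ is $\Phi$-presentable,
$$\operatorname{colim}_{E\in\Phi(\Lambda)}\operatorname{Map}(E^0,Y(E))=1.\tag{2}$$

For $E\in\Phi(\Lambda)$, choose a function $\varphi$ from the vertices of $E_a$ to $\mathbb Z/2$ that is $0$ on the image of $E_b$ and $1$ on the image of $E_c$. Its coboundary is a map $\delta\varphi:E_a\to B(\mathbb Z/2)$, sending an edge $x\to x'$ to $\varphi(x')-\varphi(x)$. It is trivial on $E_b$ and on $E_c$. Hence there is a map
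$$\theta_\varphi:Y(E)_a\to B(\mathbb Z/2)$$
that is trivial on copy $0$ of $E_a$ and equals $\delta\varphi$ on copy $1$.

For $f:E^0\to Y(E)$, let $w(f)\in\mathbb Z/2$ be the sum of $\theta_\varphi$ along $f(\ell)$. Changing $\varphi$ changes $\theta_\varphi$ by the coboundary of a function that vanishes on the images of $E_b$ and $E_c$. The endpoints of $f(\ell)$ lie in those images, so $w(f)$ does not depend on $\varphi$.

For $g:E\to E'$ and a choice $\varphi'$ for $E'$, we have $\theta_{\varphi'}\circ Y(g)_a=\theta_{\varphi'\circ g}$. Thus $w(Y(g)\circ f)=w(f)$. By (F4), $w$ descends to the vertex set of the colimit in (2). But for $E=E^0$ we have $w(i_0)=0$ and $w(i_1)=1$, contradicting (2). ∎

Over a strict base, pullbacks also force powers by $\mathbb I$.

**Proposition 4.2.** *If the base is strict and $\Phi$-flat colimits commute with pullbacks, then $\mathbb I\in\Phi[1]$.*

*Proof.* Let $C$ have objects $a,b,c$, with $C(a,b)=\mathbb I$, $C(a,c)=1$, trivial endomorphism objects, and all other homs empty. A presheaf $E$ on $C$ is a cospan
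$$\mathbb I\times E_b\longrightarrow E_a\longleftarrow E_c.$$
Let $T(E)$ be its pullback. The functor $T$ is $\Phi$-accessible, and projection gives a $\mathcal V$-natural map $t_E:T(E)\to\mathbb I$.

Define $X$ by $X_b=X_c=\mathbb I$ and $X_a=\mathbb I\times\mathbb I$, with the identity and the diagonal as structure maps. Then $T(X)=\mathbb I$. Both $t_X$ and the projection $T(X)\to X_b$ are the identity. There is a map $q:X\to\underline{\mathbb I}$ given by the identity at $b$ and $c$ and the second projection at $a$.

Suppose that $\mathbb I\notin\Phi[1]$. Let $E\in\Phi(C)$ admit a map $g:E\to X$. Since $|E|\in\Phi[1]$, fact (F4) shows that $qg$ factors through $\partial\mathbb I$. Now $t_E=t_X\circ T(g)$ is the composite
$$T(E)\longrightarrow E_b\xrightarrow{(qg)_b}\mathbb I.$$
So $t_E$ factors through $\partial\mathbb I$ whenever $NX(E)$ is nonempty. Since $T(X)=NX*T|_{\Phi(C)}$, the map $t_X$ also factors through $\partial\mathbb I$. This is a contradiction. ∎

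## 5. Doctrines containing pullbacks

An *$I$-fold pullback* is the limit of a family $(Y_i\to Y)_{i\in I}$. The next two lemmas do not involve $\Phi$.

**Lemma 5.1.** *Let $X\in\mathcal P(A)$ and $B=|X|$. Suppose that $X*-$ preserves $I$-fold pullbacks for all sets $I$ of size less than $\kappa$. In the strict case, suppose also that it preserves powers by $\mathbb I$. Then for every $\kappa$-presentable $W\in\mathcal P(C)$ and every $D:A\to\mathcal P(C)$, the square*
$$\begin{array}{ccc}
X*\operatorname{Map}(W,D)&\longrightarrow&\operatorname{Map}(W,X*D)\\
\downarrow&&\downarrow\\
B&\longrightarrow&\operatorname{Map}(|W|,B)
\end{array}\tag{3}$$
*induced by $D\to1$ is a pullback. Consequently, $X$-colimits commute with $W$-limits if and only if $B$ is $|W|$-null.*

*Proof.* The functor $X*-:[A,\mathcal V]\to\mathcal V_{/B}$ preserves pullbacks and $\kappa$-small products, and hence all $\kappa$-small conical limits. For a point $\beta$ of $B$, let $G_\beta:[A,\mathcal V]\to\mathcal V$ be its fibre over $\beta$. Then $G_\beta$ preserves these limits too.

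In the strict case, $B\to B^{\mathbb I}$ is invertible, so $B$ is discrete. Thus $G_\beta$ is a summand of $X*-$. Since $\mathbb I$ is connected, $G_\beta$ also preserves powers by $\mathbb I$.

In either case, it suffices to check that (3) induces an equivalence on the vertical fibres at each $\beta$. This map is the comparison
$$G_\beta\operatorname{Map}(W,D)\to\operatorname{Map}(W,G_\beta D).$$
The weights $W$ for which it is invertible include the generators, and they are closed under $\kappa$-small conical colimits and retracts. Apply (F3).

For the last assertion, the bottom map of (3) is the comparison map for $D=1$. ∎

**Lemma 5.2.** *For every $\kappa$-presentable $A\in\mathcal S_n$, there is a $\kappa$-small simplicial set $K$ such that an object of $\mathcal S_n$ is $A$-null if and only if it is $K$-null.*

*Proof.* We adapt Mather's mapping torus argument [M]. We may assume that $A$ has a point $a$. Form the pushout
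$$A'=(A\times S^1)\sqcup_{\{a\}\times S^1}1$$
and truncate it to $\mathcal S_n$. Every $A$-null object is $A'$-null, and $A$ is a retract of $A'$. So $A$ and $A'$ have the same null objects.

Write $A$ as a retract of the truncation $\tau_nK_0$ of a $\kappa$-small simplicial set, with maps $i,r$ satisfying $ri=\mathrm{id}_A$. If $n<\infty$, take $K_0$ of dimension at most $n+1$. Then $ir$ lifts to a self-map $e$ of the space $K_0$.

The mapping torus $T$ of $e$ has $\kappa$-small homotopy type. The mapping tori of $ir$ and $ri$ are equivalent, so $\tau_nT=\tau_n(A\times S^1)$. Attach a disc to $T$ along a lift of the loop $\{a\}\times S^1$. The result has the homotopy type of a $\kappa$-small $K$, and $\tau_nK=A'$. ∎

**Proposition 5.3.** *If $\Phi$-flat colimits commute with pullbacks, then $\Phi$ is equivalent to some $\Psi(\kappa,\mathcal N)$.*

*Proof.* **Step 1: the cardinal.** Call a set $I$ *admissible* if $\Phi$-flat colimits commute with $I$-fold pullbacks. Finite sets are admissible. Subsets of admissible sets are admissible, by adding identity legs. A sum of admissible sets indexed by an admissible set is admissible, by iterating pullbacks.

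The admissible sets have bounded size. Indeed, let $C=(0\to1)$. If $I$ is admissible, then $\Phi[C]$ contains the wide pushout of $I$ copies of $y(0)\to y(1)$, whose value at $1$ is $I$. But $\Phi[C]$ is essentially small.

So the admissible sets are those of size less than some infinite regular cardinal $\kappa$.

**Step 2: colimits over $P_\kappa(I)$ are $\Phi$-flat.** Here $P_\kappa(I)$ is the poset of subsets of $I$ of size less than $\kappa$.

Let $\Lambda_I$ be the set $I$ with an initial object $0$ adjoined. For $S\subseteq I$, let $1_S\in\mathcal P(\Lambda_I)$ have value $1$ on $S\cup\{0\}$ and be empty elsewhere. The functor $\operatorname{Map}(1_S,-)$ is the $S$-fold pullback. Hence $1_S\in\Phi[\Lambda_I]$ if and only if $S$ is admissible.

Let $E\in\Phi[\Lambda_I]$, and put
$$S=\operatorname{supp}E=\{i\in I:E_i\neq\emptyset\}.$$
We have $E_0=|E|\in\Phi[1]$. Therefore the pushout
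$$E'=y(0)\sqcup_{E_0\times y(0)}E$$
belongs to $\Phi[\Lambda_I]$. It has $E'_0=1$ and $E'_i=E_i$ for $i\in I$. Choosing a point in each nonempty $E_i$ exhibits $1_S$ as a retract of $E'$. So $S$ is admissible.

We obtain a functor $\operatorname{supp}:\Phi[\Lambda_I]\to P_\kappa(I)$ with fully faithful right adjoint $S\mapsto1_S$. Right adjoints are final, so
$$\operatorname{colim}_{P_\kappa(I)}G=\operatorname{colim}_{\Phi[\Lambda_I]}(G\circ\operatorname{supp}).$$
The category $\Phi[\Lambda_I]$ is small and $\Phi$-cocomplete. By soundness its terminal weight is $\Phi$-flat, which proves the claim.

**Step 3: every $W\in\Phi[C]$ is $\kappa$-presentable.** Write $W=\operatorname{colim}_{i\in I}W_i$, where $I$ is a directed poset and each $W_i$ is finitely presentable. For $S\in P_\kappa(I)$, let $W_S$ be the colimit over the subposet $S$. It is $\kappa$-presentable.

Since $I$ is the filtered union of these subposets, $W=\operatorname{colim}_{S\in P_\kappa(I)}W_S$. By Step 2 and (F1), the identity of $W$ factors through some $W_S$.

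**Step 4: the nullity class.** Let $\mathcal N$ consist of the objects of $\mathcal V$ that are $A$-null for all $A\in\Phi[1]$.

In the homotopical case, this is a $\kappa$-nullity class by Step 3 and Lemma 5.2. In the strict case, its members are discrete by Proposition 4.2. A set $B$ is $A$-null exactly when $B\to B^{\pi_0A}$ is bijective, so $\mathcal N$ is one of the three permitted classes.

By Step 3 and Lemma 2.2(c), every object of $\Phi[C]$ lies in $\Psi(\kappa,\mathcal N)$.

Conversely, let $W\in\Psi(\kappa,\mathcal N)$, and let $X$ be $\Phi$-flat. Then $X$ satisfies the hypotheses of Lemma 5.1. Also $|X|\in\mathcal N$, because $X*-$ preserves $A$-powers of the constant functor $1$ for every $A\in\Phi[1]$. So $X$-colimits commute with $W$-limits. By Lemma 2.2(b), $W\in\Phi[C]$. ∎

## 6. The listed doctrines are sound

Each listed class $\Psi$ contains the representables and is closed under retracts and $\Psi$-colimits. This is immediate for $\Pi_F$.

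For $\Psi(\kappa,\mathcal N)$, let $W$ and all values of $D$ belong to the class. Then $W*D$ is $\kappa$-presentable by (F3). For $B\in\mathcal N$ we have
$$\operatorname{Map}(|W*D|,B)=\{W,\operatorname{Map}(|D|,B)\}=\operatorname{Map}(|W|,B)=B.$$
Thus each listed class is a doctrine, and $\Psi[C]=\Psi\cap\mathcal P(C)$.

Now let $C$ be small and $\Psi$-cocomplete, and let $X\in\mathcal P(C)$ send $\Psi$-colimits to limits. We must show that $X$ is $\Psi$-flat.

### 6.1 Products

This is the argument of [KL]. Let $\Psi=\Pi_F$. If $0\in F$, then $C$ has an initial object $0$, and
$$X*1=X*C(0,-)=X(0)=1.$$
If $2\in F$, consider the comparison
$$X*(D\times D')\to(X*D)\times(X*D').$$
Both sides are cocontinuous in each of $D$ and $D'$. On corepresentables the map is the equivalence $X(c\sqcup c')\to X(c)\times X(c')$. So it is always invertible, and $X$ is $\Pi_F$-flat.

### 6.2 The doctrines $\Psi(\kappa,\mathcal N)$ over a homotopical base

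For a small $\infty$-category $J$, write $BJ$ for its classifying space.

**Lemma 6.1.** *Let $K$ be a $\kappa$-small simplicial set and let $f:K\to BJ$ be a map of spaces. There are a $\kappa$-small simplicial set $L$, a diagram $p:L\to J$, and an equivalence of spaces $L\simeq K$ identifying $L\to J\to BJ$ with $f$.*

*Proof.* Model $J$ by a quasi-category and $BJ$ by Kan's $\operatorname{Ex}^\infty J$. If $\kappa=\omega$, then $f$ factors through some $\operatorname{Ex}^mJ$. Take its adjoint $p:\operatorname{sd}^mK\to J$.

If $\kappa>\omega$, replace $f$ by a Kan fibration $K'\to BJ$, and put $L'=J\times_{BJ}K'$. By right properness, $L'\to K'$ is a weak equivalence. So $\pi_0L'$ and the homotopy groups of $L'$ have size less than $\kappa$.

Choose a $\kappa$-small $L_0\subseteq L'$ meeting every component. Given $L_m$, enlarge it to a $\kappa$-small $L_{m+1}$ with two properties. It represents all homotopy classes of $L'$ based at vertices of $L_m$. It also identifies any two components or homotopy classes of $L_m$ that agree in $L'$. Then $L=\bigcup_mL_m$ is $\kappa$-small, and $L\to L'$ is a weak equivalence. ∎

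**Proposition 6.2.** *Let $\mathcal N$ be a $\kappa$-nullity class in $\mathcal S_n$. Suppose that a small $\mathcal S_n$-category $J$ has colimits of every $\kappa$-small $\mathcal N$-acyclic shape. Then $J$-colimits commute with $\Psi(\kappa,\mathcal N)$-limits in $\mathcal S_n$.*

*Proof.* We work in $\mathcal S_\infty$ until the last step.

**Step 1: $J$-colimits commute with $\kappa$-small wide pullbacks.** Every undercategory $J_{j/}$ has $\kappa$-small colimits, because cones are contractible. So it is $\kappa$-filtered. For $u:j\to j'$, the functor $u^*:J_{j'/}\to J_{j/}$ has a left adjoint given by pushout, so it is final.

For $G:J\to\mathcal S_\infty$, define a presheaf
$$G^+(j)=\operatorname{colim}_{k\in J}\bigl(J(j,k)\times G(k)\bigr)=\operatorname{colim}_{J_{j/}}G.$$
It sends every arrow to an equivalence, and $1^+=1$. Interchanging colimits gives $\operatorname{colim}_{J^{op}}G^+=\operatorname{colim}_JG$, naturally in $G$.

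By descent [HTT, 6.1.3.9], the fibres of $\operatorname{colim}_JG\to BJ$ are the spaces $G^+(j)$. Each functor $G\mapsto G^+(j)$ is a $\kappa$-filtered colimit, so it preserves $\kappa$-small limits [HTT, 5.3.3.3]. Hence $\operatorname{colim}_J$ preserves $\kappa$-small limits as a functor to spaces over $BJ$. This proves the claim.

**Step 2: $BJ\in\mathcal N$.** Let $K$ be $\kappa$-small and $\mathcal N$-acyclic. We show that $BJ$ is $K$-null.

By Lemma 6.1, any map $K\to BJ$ is represented by a diagram $L\to J$ of $\kappa$-small $\mathcal N$-acyclic shape. This diagram has a cocone, so the map is homotopic to a constant one. It remains to show that the fibre of $BJ\to\operatorname{Map}(K,BJ)$ over the constant map at an object $j$ is contractible.

Apply Lemma 5.1 over $\mathcal S_\infty$ to the terminal weight on $J$, with $W=K$ and $D=J(j,-)$. Since $\operatorname{colim}_JD=1$, the square (3) identifies this fibre with
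$$\operatorname{colim}_{k\in J}\operatorname{Map}(K,J(j,k))=\operatorname{colim}_{k\in J}J(K\otimes j,k)=1.$$
Here $K\otimes j$ is the colimit of the constant diagram of shape $K$, which exists by hypothesis. So $BJ$ is $K$-null.

This applies to the simplicial sets defining $\mathcal N$. If $n<\infty$, it also applies to $\partial\Delta^{n+2}$, so $BJ$ is $n$-truncated. Thus $BJ\in\mathcal N$.

**Step 3: return to $\mathcal S_n$.** Suppose that $G$ takes values in $\mathcal S_n$. Then both the base and the fibres of $\operatorname{colim}_JG\to BJ$ are $n$-truncated. So $J$-colimits in $\mathcal S_n$ are computed in spaces. Steps 1 and 2, with Lemma 5.1 over $\mathcal S_n$, give the result. ∎

Return to $C$ and $X$. Let $p:L\to C$ have $\kappa$-small $\mathcal N$-acyclic shape. The weight $\operatorname{colim}(y\circ p)$ belongs to $\Psi(\kappa,\mathcal N)$. Therefore $p$ has a colimit in $C$, and $X$ sends it to a limit.

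It follows that the category of elements $\pi:J\to C$ of $X$ has colimits of all these shapes. Since $X*D=\operatorname{colim}_JD\pi$, Proposition 6.2 shows that $X$ is flat.

### 6.3 The doctrines $\Psi(\kappa,\mathcal N)$ over a strict base

Let $\pi:J\to C_0$ be the ordinary category of elements of the presheaf of vertices of $X$. As above, $J$ has connected $\kappa$-small colimits. Hence each of its components is $\kappa$-filtered.

If $\mathcal N\subseteq\{\emptyset,1\}$, then $J$ also has binary coproducts. If $\mathcal N=\{1\}$, it also has an initial object. In every case, $\pi_0J\in\mathcal N$.

We claim that the canonical map $\operatorname{colim}_Jy\pi\to X$ is invertible. The category $C$ has copowers $\mathbb I^m\otimes c$, and $X$ sends them to powers. Since $\mathbb I^m$ is connected and finitely presentable, the functor $\mathcal V_0(\mathbb I^m,-)$ preserves $J$-colimits. Evaluating the canonical map at $c$ and applying this functor gives
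$$\operatorname{colim}_{j\in J}C_0(\mathbb I^m\otimes c,\pi j)\longrightarrow\{\text{vertices of }X(\mathbb I^m\otimes c)\}.$$
This is a bijection by the ordinary Yoneda lemma. The claim follows from (F3).

Thus $X*D=\operatorname{colim}_JD\pi$ is a coproduct of $\kappa$-filtered colimits. It preserves $\kappa$-small wide pullbacks and powers by $\mathbb I$, and $|X|=\pi_0J\in\mathcal N$. By Lemma 5.1, $X$ is flat.

## 7. Proofs of the main results

**Proof of Theorem A.** By Propositions 3.1, 4.1 and 5.3, every sound doctrine is equivalent to one in the list. Section 6 and Lemma 2.1 give the converse.

The terminal presheaf on $\Lambda$ belongs to every $\Psi(\kappa,\mathcal N)$ and to no $\Pi_F$. The set $F$ is recovered from $\Pi_F[1]$.

The terminal presheaf on $\Lambda_I$ belongs to $\Psi(\kappa,\mathcal N)$ exactly when $I$ has size less than $\kappa$. This recovers $\kappa$.

Finally, $\mathcal N$ is the class of objects that are null for all members of $\Psi(\kappa,\mathcal N)[1]$. In the homotopical case, this holds because those members include the truncations of the simplicial sets defining $\mathcal N$. In the strict case they include $\mathbb I$, together with $2$ or $\emptyset$ when appropriate. ∎

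**Proof of Corollary B.** Part (1) spells out the three nullity classes of sets. For (2), the empty object is $\mathcal N$-acyclic only when $\mathcal N=\{1\}$.

For (3), there are countably many finite simplicial sets, so there are at most $2^{\aleph_0}$ $\omega$-nullity classes. For a set $Q$ of primes, consider the class defined by the Moore spaces $S^1\cup_pD^2$ with $p\in Q$. For a prime $q$, it contains $B(\mathbb Z/q)$ exactly when $q\notin Q$. These classes are therefore distinct. ∎

**Proof of Corollary C.** By [LP, 6.1.1 and 6.1.2], the arities $\Phi(C)\subseteq\mathcal P(C)$ are eleutheric when every $\operatorname{Map}(W,-)$ with $W\in\Phi(C)$ preserves all colimits weighted by the nerves $NX$. A monad is $\Phi(C)$-ary when it preserves those colimits. So (1) implies (2) by Theorem A and Lemma 2.1, and (2) implies (3) by [LP, 6.1.15].

Assume (3). By Lemma 2.1 and Theorem A, it suffices to show that $NX$-colimits commute with $W$-limits, for every $X\in\mathcal P(C)$ and every $W\in\Phi$. Say $W\in\mathcal P(A)$.

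First suppose that $C$ is nonempty. Put $C'=C\sqcup A\sqcup\{\ast\}$, and extend presheaves to $C'$ by the empty object. Form a pretheory by freely adjoining to $\Phi(C')^{op}$ an arrow from $W$ to $y(\ast)$. Its algebras are the presheaves $Y$ equipped with a map $\operatorname{Map}(W,Y)\to Y(\ast)$. Its monad $T$ adds the summand $\operatorname{Map}(W,Y)$ to $Y(\ast)$ and leaves the other values unchanged.

These arities are amenable [LP, §6.2], so $T$ is nervous [LP, 5.11]. Let $N'X$ be the nerve of $X$ on $\Phi(C')$. By (3) and (F2), the functor $\operatorname{Map}(W,-)$ preserves $N'X$-colimits.

Choose a retraction $C'\to C$. It induces a retraction $\Phi(C')\to\Phi(C)$. This identifies $\Phi(C)$ with the objects of $\Phi(C')$ that are empty outside $C$. Every object mapping to $X$, or to an object of $\Phi(C)$, is empty outside $C$. Thus $N'X$ is the left Kan extension of $NX$. Every diagram $\Phi(C)\to\mathcal P(A)$ extends to $\Phi(C')$ through the retraction. Hence $NX$-colimits commute with $W$-limits.

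Now suppose that $C$ is empty. Then $\Phi(C)$ is terminal or empty. In the first case $NX$ is representable, and so flat. In the second, our assumption shows that no weight in $\Phi$ is initial, so the empty colimit commutes with all $\Phi$-limits. ∎
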